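\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Step}{Step}
\numberwithin{equation}{section}

\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\NLC}{NLC}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

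\begin{document}

\title[Instability via volume]
{The instability of polarized varieties via the volume of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $L^p$-normalized Donaldson--Futaki invariants of a $\Q$-Gorenstein polarized variety are bounded below exactly when it is semi-log-canonical in codimension $p/(p-1)$. At the critical exponent, the best bound diverges at a rate given by the volume of the singularities.
\end{abstract}

\maketitle

\section{Introduction}

Moduli of polarized varieties can be approached through stability or through the minimal model program, and each approach singles out its own class of singular varieties. Odaka \cite{Od13a} found the basic relation between the two classes. Following him, we say that $X$ \emph{satisfies $(*)$} if it is reduced, equidimensional, $S_2$ and Gorenstein in codimension $1$, with $K_X$ $\Q$-Cartier. His theorem states that a K-semistable polarized scheme $(X,L)$ satisfying $(*)$ is semi-log-canonical.

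This implication cannot be reversed, since smooth varieties may be unstable. In this paper we ask how unstable the singularities force a variety to be, and the answer is an equivalence. We measure instability by the norms $\|\cdot\|_p$ of test configurations, recalled in subsection \ref{ss.norm}. Throughout,
\[
1\le p<\infty,\qquad \frac1p+\frac1q=1,\qquad n=\dim X .
\]

\begin{Def}
The \emph{instability constant} $\sC_p(X,L)\in[0,\infty]$ is the infimum of the numbers $C\ge0$ such that
\[
\DF(\cX,\cL)\ge -C\,\|(\cX,\cL)\|_p
\]
for all test configurations $(\cX,\cL)$ of $(X,L)$.
\end{Def}

Thus K-semistability means $\sC_p=0$. For complex manifolds, $\sC_2$ is Donaldson's lower bound for the Calabi functional \cite{Don05}. Our main result is as follows.

\begin{Thm}\label{main}
Let $(X,L)$ be a polarized scheme satisfying $(*)$. Then $\sC_p(X,L)$ is finite if and only if $X$ is semi-log-canonical at every point of codimension at most $q$.
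\end{Thm}

In particular, the hypothesis $\sC_p=0$ of Odaka's theorem can be weakened to $\sC_{n/(n-1)}<\infty$ (for $n\ge2$), and this condition is also necessary for semi-log-canonicity.

The constants $\sC_p$ also record the size of the bad singularities. Suppose that the non-semi-log-canonical locus is non-empty, of codimension $c\ge2$. Let $\pi\colon(B,\Delta_B)\to X$ be the log canonical model of the normalization of $X$ with its conductor, and put
\[
\Gamma:=\pi^*K_X-(K_B+\Delta_B),\qquad
\Vol(X,L):=-\bigl(\pi^*L^{n-c}.(-\Gamma)^c\bigr)>0 .
\]
For isolated normal singularities this is the sum of their volumes in the sense of Wahl and Boucksom--de Fernex--Favre (see \cite{Wah90}, \cite{BdFF12}, \cite{Zha14}).

\begin{Thm}\label{residue}
In this situation,
\[
\lim_{q\uparrow c}\ (c-q)\,\sC_p(X,L)^c
= c\,(c-1)^c\binom nc\frac{\Vol(X,L)}{(L^n)} .
\]
\end{Thm}

For $p>3/2$, a range which includes Donaldson's exponent, we need none of the $S_2$, Gorenstein and $\Q$-Cartier conditions.

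\begin{Thm}\label{general}
Let $(X,L)$ be any reduced equidimensional polarized scheme.
\begin{enumerate}
\item[(i)] For $p>2$, the constant $\sC_p(X,L)$ is finite if and only if $X$ is nodal in codimension $1$.
\item[(ii)] For $3/2<p\le2$, it is finite if and only if $X$ is nodal in codimension $1$ and the normalization $X^\nu$, with its conductor $D$, is log canonical in codimension $2$.
\end{enumerate}
\end{Thm}

The bound $3/2$ cannot be lowered (Remark \ref{toric}). When $p\le 3/2$ and $(*)$ fails, we obtain necessary conditions and sufficient conditions for finiteness, but not a characterization.

Let us compare these statements with earlier work.

First, Odaka's theorem was extended to pairs by Odaka--Sun \cite{OS15} and Boucksom--Hisamoto--Jonsson \cite{BHJ17}. Ma--Smirnov \cite{MS25} proved an analogue for Mumford's local stability, which for normal surfaces needs no $\Q$-Gorenstein hypothesis. The closest result to ours is due to Boucksom--Jonsson \cite[Theorem B]{BJ23}: the divisorial stability threshold of a normal pair is finite if and only if the pair is sub-log-canonical. This corresponds to $p=1$, and for normal $X$ that case of Theorem \ref{main} is essentially contained in \cite{Od13a} and \cite{BHJ17}. The exponent $n/(n-1)$ also appears in \cite{BHJ17}, as a bound on the exponents for which uniform K-stability is possible.

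Second, the test configurations of \cite{Od13a} depend on a small scale $\epsilon$. Their Donaldson--Futaki invariants are of order $-\epsilon^c$ and their norms are of order $\epsilon^{1+c/p}$, so they already give $\sC_p=\infty$ for $q>c$. What is new here is the finiteness for $q<c$, the divergence at $q=c$, the exact rate, and the removal of $(*)$.

The proof has two halves. For the lower bound we superpose Odaka's test configurations at all scales, by means of a convex function as in the toric construction of \cite{Don02}. For the upper bound we must control every test configuration. We do so by an algebraic Hardy inequality with sharp leading constant, proved by counting standard monomials.

Section \ref{s.pre} collects the definitions. The two halves are carried out in sections \ref{s.lower} and \ref{s.hardy}. The last three sections combine them in the normal, the non-normal and the non-$\Q$-Gorenstein case.

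\subsection*{Conventions}
The ground field is algebraically closed of characteristic $0$. The scheme $X$ is always projective, reduced and of pure dimension $n\ge1$, with normalization $\nu\colon X^\nu\to X$, and $L$ is an ample line bundle. We put $V=(L^n)$, $R_k=H^0(X,kL)$ and $N_k=\dim R_k$. Pullbacks of $\Q$-Cartier divisors are usually denoted by the same letter. The zero locus of an ideal sheaf $\fa$ is $Z(\fa)$. The letter $C$ stands for constants which depend neither on the test configuration nor on $p$.

\section{Preliminaries}\label{s.pre}

\subsection{Test configurations and their norms}\label{ss.norm}
We use the normalizations of \cite{BHJ17}. A \emph{test configuration} is a flat projective $\mathbb G_m$-equivariant family $\cX\to\mathbb A^1$ with a relatively ample linearized $\Q$-line bundle $\cL$, identified with $(X,L)\times\mathbb G_m$ away from $0$. We always extend it trivially over $\infty$, so that $\cX$ lies over $\PP^1$. For sufficiently divisible $k$,
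\[
H^0(\cX|_{\mathbb A^1},k\cL)=\bigoplus_{j\in\Z}t^jF_jR_k
\]
for an increasing filtration $F_\bullet$ of $R_k$. Conversely, a multiplicative filtration whose Rees algebra $\bigoplus_{j,k}t^jF_jR_k$ is finitely generated defines a test configuration.

The \emph{weights} in degree $k$ are the integers $-j$, with multiplicities $\dim F_jR_k/F_{j-1}R_k$. After division by $k$ they equidistribute to a compactly supported probability measure $\mu$, the Duistermaat--Heckman measure. Let $\bar\lambda$ be its barycenter and $w_k$ the sum of the weights. The Donaldson--Futaki invariant and the norms are defined by
\[
\frac{w_k}{kN_k}=\bar\lambda-\frac{\DF(\cX,\cL)}{2k}+O(k^{-2}),\qquad
\|(\cX,\cL)\|_p^p=\int|\lambda-\bar\lambda|^p\,d\mu .
\]
Neither changes when a rational multiple of the central fiber is added to $\cL$, so we may arrange $\bar\lambda=0$ when convenient. Note that
\begin{equation}\label{mono}
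\sC_p\ge\sC_{p'}\ \text{ for }p\le p',\qquad \sC_p(X,rL)=r^{-1}\sC_p(X,L).
\end{equation}
Hence all our theorems are unaffected if $L$ is replaced by a multiple.

We use the following form of Riemann--Roch (\cite[\S18.3]{Ful98}; cf.\ \cite[Appendix A]{BHJ17}). For a Weil divisor $G$ on a normal projective $Y$ of pure dimension $n$, the Euler characteristic of $\cO_Y(M+G)$ is a polynomial in the Cartier divisor $M$, of the form
\begin{equation}\label{RR}
\frac{(M^n)}{n!}+\frac{((G-\frac12K_Y).M^{n-1})}{(n-1)!}+(\text{terms of degree}\le n-2).
\end{equation}

\subsection{Singularities}\label{ss.sing}
Let $T\subset X$ be an integral subscheme of codimension $1$, with local ring $(\cO,\mathfrak m)$. Let $\cO^\nu$ be the normalization of $\cO$, with Jacobson radical $\mathfrak r$. Denote by $\delta_T$ and $r_T$ the lengths over $\cO$ of $\cO^\nu/\cO$ and $\cO^\nu/\mathfrak r$. Then $\delta_T=r_T-1+\mathrm{length}(\mathfrak r/\mathfrak m)$. So $r_T\ge2\delta_T$ forces $\mathfrak r=\mathfrak m$ and $r_T\le2$, which says that $\cO$ is regular or a node. If this holds for all $T$, we call $X$ \emph{nodal in codimension $1$}.

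Assume this for the rest of the section. The conductor divisor $D$ on $X^\nu$ is then reduced, and $\nu_*D=2\sum\delta_TT$. Let $\NLC\subset X^\nu$ be the closed set where $K_{X^\nu}+D$ is not $\Q$-Cartier or $(X^\nu,D)$ is not log canonical \cite{KM98}. It has codimension at least $2$. Under $(*)$, the divisor $K_{X^\nu}+D=\nu^*K_X$ is $\Q$-Cartier and $\nu(\NLC)$ is the non-semi-log-canonical locus.

We need one inequality from the intersection formula of Wang \cite{Wan12} and Odaka \cite{Od13b}.

\begin{Lem}\label{formula}
Let $(\cX,\cL)$ be a test configuration with $\bar\lambda=0$, and let $\cD$ be the closure of $D\times\mathbb G_m$ in $\cX^\nu$. Then
\[
V\cdot\DF(\cX,\cL)\ge((K_{\cX^\nu/\PP^1}+\cD).\cL^n).
\]
\end{Lem}

\begin{proof}
We have $w_k=\chi(\cX,k\cL)-N_k$ for large divisible $k$. In particular $(\cL^{n+1})=(n+1)V\bar\lambda=0$. The $n$-cycle of the sheaf $\nu_*\cO_{\cX^\nu}/\cO_\cX$ is $\frac12\nu_*\cD$ plus an effective vertical cycle. So \eqref{RR} on $\cX^\nu$ gives
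$w_k\le-\frac{k^n}{2\,n!}((K_{\cX^\nu/\PP^1}+\cD).\cL^n)+O(k^{n-1})$.
\end{proof}

\subsection{Log canonical model and volume}\label{ss.vol}
By a \emph{model} we mean a projective birational morphism $Y\to X^\nu$ with $Y$ normal. We write $\Delta_Y$ for the sum of the strict transform of $D$ and all exceptional prime divisors.

Fix an integer $c$ with $2\le c\le n$, and an ideal $\fa$ on $X^\nu$ with $\codim Z(\fa)\ge c$. Take a model on which $\fa\cO_Y=\cO_Y(-E)$ is invertible, and put
\[
e(\fa):=-(L^{n-c}.(-E)^c),\qquad
\sigma(\fa):=((K_Y+\Delta_Y).L^{n-c}.(-E)^{c-1}).
\]
By the projection formula these numbers do not depend on $Y$. For an ideal on $X$ we use its extension to $X^\nu$. The number $\sigma$ plays the role of Odaka's S-coefficient. By \cite[\S4.3]{Ful98},
\begin{equation}\label{mult}
e(\fa)=\sum_Z e_Z(\fa)\,(L^{n-c}.Z),
\end{equation}
where $Z$ runs over the components of $Z(\fa)$ of codimension $c$, and $e_Z$ is the Hilbert--Samuel multiplicity along $Z$. As $\dim Z(\fa)\le n-c$, we also have the following \emph{vanishing rule}: an intersection number on $Y$ is zero if it has a factor $E$ and more than $n-c$ factors pulled back from $X^\nu$.

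Suppose now that $K_{X^\nu}+D$ is $\Q$-Cartier. By Odaka--Xu \cite[Theorem 1.1]{OX12}, there is a model $\pi\colon B\to X^\nu$ such that $(B,\Delta_B)$ is log canonical and $K_B+\Delta_B$ is $\pi$-ample. The divisor $\Gamma=\pi^*(K_{X^\nu}+D)-(K_B+\Delta_B)$ is effective, and its support maps onto $\NLC$ \cite[\S2]{OX12}. For sufficiently divisible $l$, the ideal
\[
\fa_{\rm lc}:=\pi_*\cO_B(-l\Gamma)
\]
has zero locus $\NLC$, and $\fa_{\rm lc}\cO_B=\cO_B(-l\Gamma)$. If $c=\codim\NLC$, the vanishing rule gives
\begin{equation}\label{lcideal}
e(\fa_{\rm lc})=l^c\Vol(X,L),\qquad \sigma(\fa_{\rm lc})=-l^{c-1}\Vol(X,L).
\end{equation}
By \eqref{mult}, $\Vol(X,L)>0$.

\section{Destabilization at all scales}\label{s.lower}

\subsection{Test configurations from convex functions}
Here $X$ need not be nodal in codimension $1$. Let $\fa\subset\cO_X$ be an ideal with $Z(\fa)$ non-empty and nowhere dense. Let $X'$ be the blow up of $\fa$, let $Y$ be its normalization, and let $\pi\colon Y\to X$ be the induced map. On both $X'$ and $Y$ we denote the Cartier divisor defined by $\fa$ by $E$. On $Y$ we write $E=\sum e_iE_i$. Replacing $L$ by a multiple, we assume that $L$ and $\fa\otimes L$ are globally generated and that $L-E$ is ample.

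For $T$ as in subsection \ref{ss.sing}, let $T'\subset X'$ be its strict transform, which is empty if $T\subset Z(\fa)$. Define polynomials
\begin{align*}
v(s)&:=(L^n)-((L-sE)^n),\\
g(s)&:=((K_Y+E_{\rm red}).(L-sE)^{n-1})-(K_{X^\nu}.L^{n-1})\\
&\qquad+2\sum_T\delta_T\bigl\{((L-sE)^{n-1}.T')-(L^{n-1}.T)\bigr\}.
\end{align*}
We have $v'(s)=n(E.(L-sE)^{n-1})>0$ on $(0,1]$. Let $\tau$ be the measure $v'(s)\,ds/V$ on $[0,1]$. Define $\bar S$ by $N_k=\frac{Vk^n}{n!}\bigl(1+\frac{\bar S}{2k}+O(k^{-2})\bigr)$.

Call $f\colon[0,\infty)\to[0,\infty)$ \emph{admissible} if it is a maximum of finitely many affine functions with rational coefficients and vanishes on $[1,\infty)$. Such an $f$ is convex and non-increasing.

\begin{Prop}\label{convex}
Let $f$ be admissible. After multiplying $f$ by a positive integer, there is a test configuration $(\cX,\cL)$ such that
\begin{gather*}
\DF(\cX,\cL)\le\frac1V\int_0^1(-f')(ng-\bar Sv)\,ds,\\
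\|(\cX,\cL)\|_p\le\|f\|_{L^p(\tau)}+\|f\|_{L^1(\tau)} .
\end{gather*}
\end{Prop}

\begin{proof}
We construct a filtration and count its weights, in the manner of Ross--Thomas \cite{RT07}.

\begin{Step}
Let $N$ be a common multiple of the $e_i$. For $\phi\in R_k$ put
\[
\ord\phi:=\min_i\frac{\ord_{E_i}\phi}{e_i}\in\tfrac1N\Z\cup\{\infty\},\qquad
R_{k,\rho}:=\{\phi\in R_k\mid\ord\phi\ge\rho\}.
\]
Consider the algebra $\mathcal A=\bigoplus R_{k,\rho}$, summed over $\rho\in\frac1N\Z$ with $0\le\rho\le k$. It contains the subalgebra $\mathcal A_0$ generated by $R_{1,0}$ and $R_{1,1}$, and it is contained in $\bigoplus H^0(Y,kL-\lceil\rho E\rceil)$. The latter is a finite $\mathcal A_0$-module, because $R_{1,0}$ and $R_{1,1}$ generate $L$ and $L-E$ on $Y$. So $\mathcal A$ is finitely generated.

Scale $f$ so that its affine pieces have coefficients in $N\Z$, and set $f(\infty)=0$. The function $kf(\rho/k)$ is then integral for $\rho\in\frac1N\Z$. It is subadditive in $(k,\rho)$ and non-increasing in $\rho$. Hence
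\[
F_jR_k:=\{\phi\in R_k\mid kf(\ord\phi/k)\le j\}\qquad(j\ge0),
\]
with $F_j=0$ for $j<0$, is a multiplicative filtration. Its Rees algebra is a quotient of the part of $\mathcal A[t]$ lying over the rational polyhedral cone $j\ge kf(\rho/k)$. It is therefore finitely generated, by Gordan's lemma, and defines a test configuration.

The weights are the numbers $-kf(\ord\phi/k)$, where $\phi$ runs over a basis adapted to the subspaces $R_{k,\rho}$. With $d_k(\rho):=\dim R_k/R_{k,\rho}$, we get
\begin{equation}\label{weight}
-w_k=\int_0^k-f'(\rho/k)\,d_k(\rho)\,d\rho .
\end{equation}
\end{Step}

\begin{Step}
We estimate $d_k(\rho)$ uniformly for $\rho_0\le\rho\le k$, where $\rho_0$ is a large constant. Put $s=\rho/k$ and $\Theta_\rho=\lceil\rho E\rceil-\rho E$. With $j=\lfloor\rho\rfloor$, we have
\[
kL-\lceil\rho E\rceil=(k-j)L+j(L-E)-\lceil(\rho-j)E\rceil ,
\]
and the last divisor takes finitely many values. By Fujita's vanishing theorem \cite[1.4.35]{Laz04} and \eqref{RR}, the number $h^0(Y,kL-\lceil\rho E\rceil)$ equals
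\[
\frac{k^n}{n!}((L-sE)^n)-\frac{k^{n-1}}{(n-1)!}((\tfrac12K_Y+\Theta_\rho).(L-sE)^{n-1})+O(k^{n-2}).
\]

Let $Q=\nu_*\cO_{X^\nu}/\cO_X$. The module $\bigoplus_j\pi_*\cO_Y(-jE)$ is finite over $\bigoplus_j\fa^j$. So the image of $\pi_*\cO_Y(-\lceil\rho E\rceil)$ in $Q$ lies in $\fa^{j-r}Q$, for a constant $r$. Therefore
\[
\dim R_{k,\rho}\ge h^0(Y,kL-\lceil\rho E\rceil)-h^0(\fa^{j-r}Q\otimes L^k),
\]
while $N_k=h^0(X^\nu,kL)-h^0(Q\otimes L^k)$.

The module $\bigoplus_j\fa^jQ$ defines the strict transform $Q'$ of $Q$ on $X'$, whose $(n-1)$-cycle is $\sum\delta_TT'$. For large $j$, the direct image of $Q'(-jE)$ is $\fa^jQ$. Fujita vanishing on $X'$ now gives
\[
h^0(\fa^{j-r}Q\otimes L^k)=\frac{k^{n-1}}{(n-1)!}\sum_T\delta_T((L-sE)^{n-1}.T')+O(k^{n-2}).
\]
Combining these estimates, we obtain
\begin{multline}\label{dk}
d_k(\rho)\le\frac{k^n}{n!}v(s)+\frac{k^{n-1}}{2(n-1)!}\bigl\{g(s)+((2\Theta_\rho-E_{\rm red}).(L-sE)^{n-1})\bigr\}\\+O(k^{n-2}).
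\end{multline}
Since $\dim R_{k,\rho}\le h^0(Y,kL-\lceil\rho E\rceil)$, we also obtain
\begin{equation}\label{dk0}
d_k(\rho)=\frac{k^n}{n!}v(s)+O(k^{n-1}).
\end{equation}
By monotonicity in $\rho$, \eqref{dk0} holds for $0\le\rho\le\rho_0$ as well.
\end{Step}

\begin{Step}
By \eqref{dk0}, $\mu$ is the image of $\tau$ under $-f$, plus a point mass at $0$. This gives the bound for the norm, and $\bar\lambda=\frac1V\int_0^1f'v\,ds$.

The divisor $\Theta_\rho$ is periodic in $\rho$ with mean $\frac12E_{\rm red}$, and $f'$ is a step function. So the term of \eqref{dk} involving $\Theta_\rho$ contributes $O(k^{n-1})$ to \eqref{weight}. The same is true of the range $\rho\le\rho_0$. Thus
\[
-w_k\le\frac{k^{n+1}}{n!}\int_0^1(-f')\Bigl(v+\frac{n}{2k}g\Bigr)ds+O(k^{n-1}).
\]
Division by $kN_k$ gives the bound for $\DF$.\qedhere
\end{Step}
\end{proof}

\subsection{Lower bounds for the instability constant}
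Both bounds in Proposition \ref{convex} are homogeneous in $f$, so the integer multiplier can be ignored.

\begin{Cor}\label{codim1}
If $X$ is not nodal in codimension $1$, then $\sC_p(X,L)=\infty$ for all $p<\infty$.
\end{Cor}

\begin{proof}
Choose $T$ with $r_T<2\delta_T$, and let $\fa$ be its ideal. Then $v(0)=0$ and $g(0)=(r_T-2\delta_T)(L^{n-1}.T)<0$. Take $f(s)=\max(\epsilon-s,0)$ with $\epsilon>0$ small and rational. We get $\DF\le ng(0)\epsilon/V+O(\epsilon^2)$, while the norm is $O(\epsilon^{1+1/p})$.
\end{proof}

\begin{Cor}\label{lower}
Let $X$ be nodal in codimension $1$. Let $\fa\subset\cO_X$ satisfy $\codim Z(\fa)=c\ge2$ and $\sigma(\fa)<0$. Then
\begin{equation}\label{L}
\liminf_{q\uparrow c}\,(c-q)\,\sC_p(X,L)^c\ge
\frac{c(c-1)^c}{V}\binom nc\frac{(-\sigma(\fa))^c}{e(\fa)^{c-1}} .
\end{equation}
In particular $\sC_p(X,L)=\infty$ for all $q\ge c$.
\end{Cor}

\begin{proof}
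Both sides of \eqref{L} are homogeneous of degree $-c$ in $L$, so we may use the setting above. Write $e=e(\fa)$ and $\sigma=\sigma(\fa)$. The exceptional divisors on $Y$ are the $E_i$, and the strict transform of $D$ pushes forward to $2\sum\delta_TT'$. Hence
\[
g(s)=\bigl((K_Y+\Delta_Y).((L-sE)^{n-1}-L^{n-1})\bigr).
\]
By the vanishing rule,
\[
v(s)=\binom nc e\,s^c+O(s^{c+1}),\qquad ng(s)=c\binom nc\sigma s^{c-1}+O(s^c).
\]
It follows that $-(ng-\bar Sv)'/v'\ge\kappa/s-C$ on $(0,1]$, where $\kappa:=-(c-1)\sigma/e>0$. We integrate by parts in Proposition \ref{convex}, using $g(0)=v(0)=f(1)=0$. For every non-zero admissible $f$, this gives
\begin{equation}\label{test}
\sC_p\cdot\bigl(\|f\|_{L^p(\tau)}+\|f\|_{L^1(\tau)}\bigr)\ge\int_0^1f(s)\Bigl(\frac\kappa s-C\Bigr)d\tau .
\end{equation}

Let $1<q<c$. On $(0,\infty)$, the function $f(s)=\max(s^{1-q}-1,0)$ is an increasing limit of admissible functions. It therefore satisfies \eqref{test}, by monotone convergence. Put
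\[
I_q:=\int_0^1s^{-q}d\tau=\frac{c\binom nce}{V(c-q)}+O(1).
\]
We have $f^p\le s^{-q}$ and $f\le s^{1-c}$, and both $s^{1-c}$ and $s^{-1}$ are $\tau$-integrable. Thus \eqref{test} yields
\[
\sC_p\ge\frac{\kappa I_q-C}{I_q^{1/p}+C}=(\kappa+o(1))\,I_q^{1/q}\qquad(q\uparrow c).
\]
Since $I_q^{c/q-1}\to1$, this proves \eqref{L}. The last assertion follows from \eqref{mono}.
\end{proof}

\section{A Hardy inequality}\label{s.hardy}

In this section and the next, $X$ is normal and irreducible. We fix $2\le c\le n$ and an ideal $\fa$ with $\codim Z(\fa)\ge c$. Replacing $L$ by a multiple, we assume that $R=\bigoplus R_k$ is generated by $R_1$, and that $W:=H^0(\fa\otimes L)$ generates $\fa\otimes L$. We fix a projective resolution $Y\to X$ with $\fa\cO_Y=\cO_Y(-E)$.

\subsection{Intersection numbers on a test configuration}
Let $(\cX,\cL)$ be a normal test configuration. We do not assume $\bar\lambda=0$. Choose a smooth projective $\cY$ which equivariantly dominates $\cX$ and $Y\times\PP^1$, and is isomorphic to the latter away from $0\in\PP^1$. Let $\lambda_{\max}$ be the maximum of the support of $\mu$, and put $J:=\lambda_{\max}-\bar\lambda$.

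We quote two facts from \cite[Theorems 5.16 and 7.9]{BHJ17}. First, on $\cY$ we have
\[
\cM:=\cL-\lambda_{\max}\cY_0=L-G
\]
for an effective $\Q$-divisor $G$ supported on $\cY_0$. Second, $J$ is at most a dimensional constant times $\|(\cX,\cL)\|_1$. Consequently
\begin{equation}\label{J}
J+|\lambda_{\max}|\le C\int|\lambda|\,d\mu .
\end{equation}
Note also that $(\cM^{n+1})=-(n+1)VJ$.

\begin{Lem}\label{inter}
The following hold.
\begin{enumerate}
\item[(i)] If $H$ is a nef divisor on $Y$, then $(H.\cM^n)\le0$. The same inequality holds for the closure in $\cY$ of $H\times\mathbb G_m$, when $H$ is effective.
\item[(ii)] For a fixed $\Q$-Cartier divisor $A$ on $X$, we have $|(A.\cM^n)|\le CJ$.
\item[(iii)] Let $P$ be an effective divisor on $Y$ which is exceptional over $X$, and let $P_0$ be the vertical part of its pullback to $\cY$. Then $(P.\cM^n)=(P_0.\cM^n)\ge0$.
\end{enumerate}
\end{Lem}

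\begin{proof}
We have $\cM^n=L^n-G.\sum_{j<n}L^j.\cM^{n-1-j}$, and $L$ and $\cM$ are nef on $\cY_0$. The divisors in (i) have intersection $0$ with $L^n$, so (i) follows.

Next, $(L.\cM^n)=(\cM^{n+1})+(G.\cM^n)\ge-(n+1)VJ$. Applying (i) to $CL\pm A$ gives (ii).

Finally, $\cM$ is pulled back from $\cX$, on which the horizontal part of the pullback of $P$ is contracted. This gives (iii).
\end{proof}

\subsection{Counting standard monomials}
Choose a basis $x_1,x_2,\dots,y_1,y_2,\dots$ of $R_1$ in which the $y_i$ form a basis of $W$. Order the monomials in these variables first by degree. Within a given degree, declare a monomial of smaller $y$-degree to be larger, and break ties lexicographically.

A monomial is \emph{standard} if in $R$ it is not a linear combination of smaller ones. The set $\Sigma_k$ of standard monomials of degree $k$ is a basis of $R_k$. For a subspace $F\subset R_k$, let $\init F\subset\Sigma_k$ be the set of leading monomials of its non-zero elements in this basis. It has $\dim F$ elements.

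The next lemma applies the double counting argument of Sperner, for Macaulay-type growth bounds, to a Stanley decomposition of the standard monomials.

\begin{Lem}\label{count}
There are a function $h\ge0$ on the standard monomials and a constant $C$ with the following properties.
\begin{enumerate}
\item[(i)] For every $k\ge1$ and every subspace $F\subset R_k$,
\[
\dim R_{k+1}/WF\le\dim R_k/F+\sum_{z\in\Sigma_k\setminus\init F}h(z)+Ck^{n-c}.
\]
\item[(ii)] For $1\le q<c$,
\[
\limsup_{k\to\infty}\frac{n!}{k^n}\sum_{z\in\Sigma_k}(kh(z))^q\le
\Lambda_q:=c\binom nc\frac{(c-1)^q}{c-q}\,e(\fa)+C .
\]
\end{enumerate}
\end{Lem}

\begin{proof}
The non-standard monomials span a monomial ideal. Let $r\ge1$ bound all exponents in its minimal generators. Call two monomials equivalent if their exponents agree after truncation at $r$. The standard monomials then form finitely many equivalence classes. Each class consists of the products $uz'$, where $u$ is fixed and $z'$ is any monomial in the \emph{free} variables, namely those with exponent $r$ in $u$.

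Say that a class has type $(\alpha,\beta)$ if $\alpha$ of the $x_i$ and $\beta$ of the $y_i$ are free. Since $\dim R=n+1$, we have $\alpha+\beta\le n+1$. Let $I=WR$. By our choice of order, the standard monomials of $y$-degree $j$ form a basis of $I^j/I^{j+1}$. Monomials in the free $x_i$ are standard, hence independent in $R/I$. So $\alpha\le n-c+1$.

There are exactly $e(\fa)$ classes of type $(n-c+1,c)$. To see this, compute the coefficient of $k^{n-c}/(n-c)!$ in the Hilbert polynomial of $I^j/I^{j+1}$ in two ways. On the one hand it is
\[
\sum_Z\mathrm{length}_Z(\fa^j/\fa^{j+1})\,(L^{n-c}.Z)=e(\fa)\frac{j^{c-1}}{(c-1)!}+O(j^{c-2}),
\]
by \eqref{mult}. On the other hand, each class of type $(n-c+1,c)$ contributes $j^{c-1}/(c-1)!+O(j^{c-2})$, and every other class contributes $O(j^{c-2})$.

For $z=uz'$ in a class of type $(\alpha,\beta)$, let $j(z)$ be the $y$-degree of $z'$, and put
\[
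h(z):=\frac{\max(\beta-1,0)}{j(z)+1}.
\]

We prove (i) by counting $\Sigma_{k+1}\setminus\init(WF)$. It has $O(k^{n-c})$ elements with $j(z)=0$, because $\alpha\le n-c+1$. Give each of its other elements $z=uz'$ a unit mass. For each $y_i$ dividing $z'$, send the fraction $\deg_{y_i}(z')/j(z)$ of this mass to $z/y_i$.

The recipient $z/y_i$ lies in the same class as $z$. It is not in $\init F$, for if it were the leading monomial of $\phi\in F$, then $z$ would be the leading monomial of $y_i\phi$. A monomial $z_1=uz_1'$ receives a total mass of at most
\[
\sum_{y_i\text{ free}}\frac{\deg_{y_i}(z_1')+1}{j(z_1)+1}=\frac{j(z_1)+\beta}{j(z_1)+1}\le1+h(z_1).
\]
This proves (i).

For (ii), we treat each class with $\beta\ge2$ separately. If $\alpha=0$, the class has $O(k^n)$ elements of degree $k$, and $kh$ is bounded on them. So it contributes at most $C$.

If $\alpha\ge1$, the number of its elements of degree $k$ with $j(z)=j$ is at most
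\begin{equation}\label{binom}
\binom{j+\beta-1}{\beta-1}\binom{k+\alpha-1}{\alpha-1},
\end{equation}
and only $0\le j<k$ occurs. For $\alpha\le n-c$, the number \eqref{binom} is $O((j+1)^ck^{n-c-1})$, while $(kh)^q\le(nk/(j+1))^c$. Again the contribution is at most $C$, independently of $q$.

There remains $\alpha=n-c+1$, which forces $\beta\le c$. If $\beta<c$, the contribution is
$O\bigl(k^{q-c}\sum_{j<k}(j+1)^{c-2-q}\bigr)$, which tends to $0$. If $\beta=c$, it is at most
\[
\lim_{k\to\infty}\frac{n!\,(c-1)^q}{(n-c)!\,(c-1)!}\,k^{q-c}\sum_{j<k}(j+1)^{c-1-q}
=c\binom nc\frac{(c-1)^q}{c-q}.
\]
Summing over the classes gives (ii).
\end{proof}

\subsection{The inequality}

\begin{Prop}\label{hardy}
For $1<q<c$ and every normal test configuration,
\[
(E.\cM^n)\le\Lambda_q^{1/q}\Bigl(V\int|\lambda|^pd\mu\Bigr)^{1/p}+\Lambda_1|\lambda_{\max}| .
\]
\end{Prop}

\begin{proof}
Let $E_0$ be the vertical part of the pullback of $E$, and let $k$ be sufficiently divisible. Since $G\ge0$, the sections over $\mathbb A^1$ of $k\cM$ and of $k\cM+L-E_0$ form submodules
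\[
\bigoplus_{j\ge0}t^jF_j\subset R_k[t],\qquad\bigoplus_{j\ge0}t^jF'_j\subset R_{k+1}[t].
\]
Elements of $W$ vanish along $E_0$, so $WF_j\subset F_j'$.

Choose an integer $a$ such that $G\le a\cY_0$ and $\cM_a:=\cM+a\cY_\infty$ comes from an ample class on $\cX$. Then
\[
h^0(k\cM_a)=\sum_{j=0}^{ka}\dim F_j,\qquad h^0(k\cM_a+L-E_0)=\sum_{j=0}^{ka}\dim F'_j .
\]
As $\cX$ is normal, higher direct images under $\cY\to\cX$ are supported in dimension at most $n-1$. So both numbers agree with the Euler characteristics up to $O(k^{n-1})$. By Riemann--Roch, the second minus the first is
\[
\frac{k^n}{n!}\bigl\{((L-E_0).\cM^n)+naV\bigr\}+O(k^{n-1}).
\]
Also $(ka+1)(N_{k+1}-N_k)=\frac{k^n}{n!}naV+O(k^{n-1})$. Hence
\[
\sum_{j=0}^{ka}\bigl(\dim R_{k+1}/F'_j-\dim R_k/F_j\bigr)=\frac{k^n}{n!}((E_0-L).\cM^n)+O(k^{n-1}).
\]
By Lemma \ref{inter} (i) and (iii), $((E_0-L).\cM^n)\ge(E.\cM^n)$.

For $z\in\Sigma_k$, let $\omega(z)$ be the least $j$ with $z\in\init F_j$. Apply Lemma \ref{count} (i) to each $F_j$. The errors add up to $O(k^{n-c+1})$, which is $o(k^n)$ because $c\ge2$. We get
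\[
(E.\cM^n)\le\frac{n!}{k^n}\sum_{z\in\Sigma_k}\omega(z)h(z)+o(1).
\]
Exactly $\dim F_j$ monomials have $\omega(z)\le j$. So the numbers $\lambda(z):=\lambda_{\max}-\omega(z)/k$ are the weights of $(\cX,\cL)$ divided by $k$, and
\[
\frac{n!}{k^n}\sum_{z\in\Sigma_k}|\lambda(z)|^p\longrightarrow V\int|\lambda|^pd\mu .
\]
Now $\omega(z)h(z)\le(|\lambda(z)|+|\lambda_{\max}|)\,kh(z)$. H\"older's inequality and Lemma \ref{count} (ii) finish the proof.
\end{proof}

\section{Normal case}\label{s.normal}

We keep the notation of section \ref{s.hardy}. With the non-normal case in view, we allow any reduced divisor $D$ on $X$. Let $\cD\subset\cX$ be the closure of $D\times\mathbb G_m$, and define $\Delta_Y$ as in subsection \ref{ss.vol}. Suppose that $Y$ is a log resolution of $(X,D)$ and that
\begin{equation}\label{decomp}
K_Y+\Delta_Y\sim_\Q A-bE-H+P,
\end{equation}
where $A$ is $\Q$-Cartier on $X$, $b>0$, $H$ is nef on $Y$, and $P$ is effective and exceptional over $X$.

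If $K_X+D$ is $\Q$-Cartier, take $Y$ to dominate the log canonical model $B$. Since $(B,\Delta_B)$ is log canonical, \eqref{decomp} holds with
\begin{equation}\label{lcchoice}
\fa=\fa_{\rm lc},\qquad b=1/l,\qquad A=K_X+D,\qquad H=0 .
\end{equation}

\begin{Prop}\label{pair}
Assume \eqref{decomp}. For $1<q<c$ and every normal test configuration,
\[
((K_{\cX/\PP^1}+\cD).\cL^n)\ge-b\,\Lambda_q^{1/q}\Bigl(V\int|\lambda|^pd\mu\Bigr)^{1/p}-C\int|\lambda|\,d\mu .
\]
If $(X,D)$ is log canonical, of any dimension, then the inequality holds without the first term on the right.
\end{Prop}

\begin{proof}
Replacing $\cL$ by $\cM$ changes the left side by $n\lambda_{\max}((K_X+D).L^{n-1})$, which is controlled by \eqref{J}.

Let $\Delta_\cY$ be the strict transform of $\Delta_Y\times\PP^1$. The pair $(Y\times\PP^1,\Delta_Y\times\PP^1+Y\times\{0\})$ is log canonical. So the vertical divisor $K_{\cY/\PP^1}+\Delta_\cY-(K_Y+\Delta_Y)$ is at least $\cY_0-\cY_{0,\rm red}$, and hence effective. By the projection formula and Lemma \ref{inter},
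\begin{align*}
((K_{\cX/\PP^1}+\cD).\cM^n)&=((K_{\cY/\PP^1}+\Delta_\cY).\cM^n)\\
&\ge((K_Y+\Delta_Y).\cM^n)\ \ge\ -b\,(E.\cM^n)-CJ .
\end{align*}
We conclude by Proposition \ref{hardy} and \eqref{J}. In the log canonical case \eqref{lcchoice} has $E=0$, and Proposition \ref{hardy} is not needed.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{residue} for normal irreducible $X$]
Take $D=0$ and normalize $\bar\lambda=0$. If $X$ is log canonical, Lemma \ref{formula} and Proposition \ref{pair} give $\sC_p\le\sC_1<\infty$.

Otherwise let $c=\codim\NLC$, and make the choice \eqref{lcchoice}. For $1<q<c$, the same two results give
\begin{equation}\label{U}
\sC_p(X,L)\le b\left(c\binom nc\frac{(c-1)^q}{c-q}\frac{e(\fa)}V+C\right)^{1/q}+C<\infty .
\end{equation}
Hence
\[
\limsup_{q\uparrow c}\,(c-q)\,\sC_p(X,L)^c\le c(c-1)^c\binom nc\frac{b^ce(\fa)}V .
\]
By \eqref{lcideal}, both $b^ce(\fa)$ and $(-\sigma(\fa))^c/e(\fa)^{c-1}$ equal $\Vol(X,L)$. So this bound matches \eqref{L}, which proves Theorem \ref{residue}. By \eqref{mono}, $\sC_p=\infty$ for $q\ge c$, and Theorem \ref{main} follows.
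\end{proof}

\section{Non-normal case}\label{s.nonnormal}

In the next two propositions $X$ is nodal in codimension $1$, and $(*)$ is not assumed. We transfer both estimates from $(X^\nu,D)$ to $X$.

\begin{Prop}\label{upper}
If $(X^\nu,D)$ is log canonical, then $\sC_1(X,L)<\infty$. If $(X^\nu,D)$ satisfies \eqref{decomp} for an ideal $\fa$ with $\codim Z(\fa)=c\ge2$, then \eqref{U} holds for $1<q<c$, once $L$ is replaced by a suitable multiple.
\end{Prop}

\begin{proof}
Let $X_i$ be the components of $X^\nu$, of degrees $V_i$. Take a test configuration $(\cX,\cL)$ with $\bar\lambda=0$. The components $\cX_i$ of $\cX^\nu$ are normal test configurations of the $X_i$, with measures $\mu_i$. We claim that
\begin{equation}\label{DH}
V\mu=\sum V_i\mu_i .
\end{equation}
Indeed, the $t$-torsion of $\nu_*\cO_{\cX^\nu}/\cO_\cX$ is killed by some $t^a$. So the filtration $F^\nu$ of $H^0(X^\nu,kL)$ given by $\cX^\nu$ satisfies $F_j\subset F^\nu_j\cap R_k\subset F_{j+a}$. Moreover $R_k$ has codimension $O(k^{n-1})$ in $H^0(X^\nu,kL)$. This proves \eqref{DH}.

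Now apply Proposition \ref{pair} to each $\cX_i$, with constant $\Lambda_{q,i}$, and sum. Lemma \ref{formula}, H\"older's inequality and \eqref{DH} give
\[
V\cdot\DF(\cX,\cL)\ge-b\Bigl(\sum_i\Lambda_{q,i}\Bigr)^{1/q}V^{1/p}\|(\cX,\cL)\|_p-C\|(\cX,\cL)\|_1 .
\]
In the log canonical case the first term is absent. Since $e(\fa)$ is additive over the components, both assertions follow.
\end{proof}

Corollary \ref{lower} requires an ideal on $X$ itself. In \cite{Od13a} this is supplied by the semi-log-canonical model, which need not exist without $(*)$ by an example of Koll\'ar \cite[\S3]{OX12}. We use an approximation instead.

\begin{Prop}\label{descent}
Corollary \ref{lower} remains true for ideals $\fa$ on $X^\nu$.
\end{Prop}

\begin{proof}
Let $\mathfrak c$ be the conductor, which is an ideal of both $\cO_X$ and $\cO_{X^\nu}$. Put $\mathfrak b=\cO_X\cap\fa$. For $m\ge1$,
\[
\fa_m:=\mathfrak c\,\fa^m+\mathfrak b^m
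\]
is an ideal of $\cO_X$ with zero locus $\nu(Z(\fa))$. It suffices to show that
\begin{equation}\label{approx}
m^{-c}e(\fa_m)\to e(\fa),\qquad m^{1-c}\sigma(\fa_m)\to\sigma(\fa),
\end{equation}
for we can then apply \eqref{L} to $\fa_m$ and let $m\to\infty$.

Take a log resolution $Y$ of $(X^\nu,D)$ on which
\[
\fa\cO_Y=\cO_Y(-E),\quad\mathfrak b\cO_Y=\cO_Y(-E-P_1),\quad\mathfrak c\cO_Y=\cO_Y(-P_2).
\]
Here $P_1$ and $P_2$ are effective and supported on $\Delta_Y$. Let $\psi\colon Y_m\to Y$ be the normalized blow up of $\cO_Y(-mP_1)+\cO_Y(-P_2)$, and write the pullback of this ideal as $\cO(-mG_m)$. Then $\fa_m\cO_{Y_m}=\cO(-m(E+G_m))$. The ideal we blew up is monomial with respect to $\Delta_Y$. So $\psi$ is toroidal, and
\[
K_{Y_m}+\Delta_{Y_m}=\psi^*(K_Y+\Delta_Y).
\]

Thus \eqref{approx} follows once we know that, for $j\ge1$, the intersection number of $G_m^j$ with any $n-j$ fixed divisors from $Y$ is $O(1/m)$. For $j=1$ this holds because $0\le\psi_*G_m\le P_2/m$. The effective divisors $P_1-G_m$ and $P_2/m-G_m$ on $Y_m$ are disjoint, so
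\[
G_m^2=(P_1+P_2/m).G_m-P_1.P_2/m .
\]
The general case follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{residue}]
If $X$ is not nodal in codimension $1$, then both conditions of Theorem \ref{main} fail, by Corollary \ref{codim1} and because $q>1$. Otherwise $K_{X^\nu}+D$ is $\Q$-Cartier. If $\NLC$ is empty, then $\sC_p\le\sC_1<\infty$ by Proposition \ref{upper}. If it has codimension $c$, then Propositions \ref{upper} and \ref{descent} give \eqref{U} and \eqref{L} for $\fa=\fa_{\rm lc}$ and $b=1/l$. We conclude from \eqref{lcideal} and \eqref{mono} as in section \ref{s.normal}.
\end{proof}

\section{Non-$\Q$-Gorenstein case}

\begin{proof}[Proof of Theorem \ref{general}]
By Corollary \ref{codim1} and Proposition \ref{upper}, we may assume that $X$ is nodal in codimension $1$ and that $\NLC$ is non-empty, of codimension $c\ge2$. Case (i) is the range $q<2$, and case (ii) is the range $2\le q<3$. So it suffices to show that $\sC_p<\infty$ for $q<c$, and that $\sC_p=\infty$ for $q\ge2$ when $c=2$.

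For the first assertion we construct a decomposition \eqref{decomp} with $Z(\fa)=\NLC$. Choose $m$ such that $\mathcal F=\cO_{X^\nu}(m(K_{X^\nu}+D))$ is invertible on $U=X^\nu\setminus\NLC$. Let $\fa$ be the product of the ideal of $\NLC$ and the first Fitting ideal of $\mathcal F$. On the blow up $X'$ of $\fa$, the pullback of $\mathcal F$ modulo torsion is invertible \cite[I, \S5.4]{RG71}. Hence $(K_{X^\nu}+D)|_U$ extends to a $\Q$-Cartier divisor $K'$ on $X'$.

Let $Y$ be a log resolution dominating $X'$. The divisor $K_Y+\Delta_Y-K'$ is exceptional over $X^\nu$, and it is effective over $U$. So $P:=K_Y+\Delta_Y-K'+b_1E$ is effective and exceptional for large $b_1$. Choose $a$ such that $aL-E$ is ample on $X'$, and then $b_2>0$ such that $H:=b_2(aL-E)-K'$ is nef. We get
\[
K_Y+\Delta_Y\sim_\Q ab_2L-(b_1+b_2)E-H+P,
\]
and Proposition \ref{upper} applies.

For the second assertion, let $\xi\in\NLC$ be a point of codimension $2$. Restrict a log resolution $Y$ of $(X^\nu,D)$ over $S=\Spec\cO_{X^\nu,\xi}$, and let $F_1,\dots,F_r$ be the exceptional curves. Their intersection matrix is negative definite. So there are unique $a_i\in\Q$ with $K_Y+\Delta_Y\equiv\sum a_iF_i$ over $S$.

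Suppose that all $a_i\ge0$, that is, that the pair is numerically log canonical at $\xi$. A numerically log canonical surface pair has $\Q$-Cartier log canonical divisor and is log canonical (\cite[\S4.1]{KM98}, \cite[\S3]{Fuj12}). This applies to $S$, which is the germ of a normal surface over a field of characteristic $0$, because both properties can be checked over the algebraic closure of that field. This contradicts $\xi\in\NLC$, so we may assume $a_1<0$.

By negative definiteness, there is an integral divisor $E_S$ supported on the $F_i$ such that the numbers $d_i=(-E_S.F_i)$ are all positive, with $d_1$ so much larger than the others that $\sum a_id_i<0$. Then $E_S$ is effective and $-E_S$ is ample over $S$. After passing to a multiple, $\cO(-E_S)$ is generated by an ideal of $\cO_{X^\nu,\xi}$ primary to the maximal ideal. Extend it to an ideal $\fa$ on $X^\nu$ whose zero locus is the closure $Z$ of $\xi$. By the projection formula,
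\[
\sigma(\fa)=(L^{n-2}.Z)\sum a_id_i<0 .
\]
Proposition \ref{descent} now gives $\sC_p=\infty$ for $q\ge2$.
\end{proof}

\begin{Rem}\label{toric}
For $p\le3/2$, finiteness of $\sC_p$ is equivalent to log canonicity neither in codimension $2$ nor in codimension $q$. The first is ruled out by Theorem \ref{main}. For the second, let $X$ be a normal projective toric threefold with $K_X$ not $\Q$-Cartier, and let $D$ be its toric boundary. The pair $(X,D)$ is log canonical, so Proposition \ref{pair} gives
\[
((K_{\cX/\PP^1}+\cD).\cL^3)\ge-C\int|\lambda|\,d\mu
\]
for all normal test configurations. By Lemma \ref{inter} (i) and \eqref{J}, we have $(\cD.\cL^3)\le C\int|\lambda|\,d\mu$. Lemma \ref{formula}, in which the conductor is now $0$, and \eqref{DH} give $\sC_1(X,L)<\infty$.
\end{Rem}

\end{document}
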